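\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of concentration for Young towers]
{A short proof of the optimal concentration inequalities for Young towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chazottes and Gou\"ezel showed that separately Lipschitz observables
of a Young tower satisfy an exponential concentration inequality if
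the return time has exponential tails, and an inequality of order
$2q-2$ if it has a strong or weak moment of order $q$. We derive all
these inequalities, for invertible and non-invertible towers at once,
from a single bound on martingale differences. No rate of mixing is
needed: the dynamical inputs are bounded distortion and Kac's lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Consider a real function $K(x_0,\dotsc,x_{n-1})$ whose variables range
over a metric space $(X,d)$. Write $L_j$ for its Lipschitz constant in
the variable $x_j$, taken uniformly over the other variables. When all
the $L_j$ are finite, $K$ is called separately Lipschitz. We put
$L_j=0$ for $j\geq n$, and $\norm{L}=(\sum L_j^2)^{1/2}$. Given a map
$T:X\to X$ preserving a probability measure $\mu$, we evaluate $K$
along orbits:
\[
  G(x)=K(x,Tx,\dotsc,T^{n-1}x).
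\]
An \emph{exponential concentration inequality} is a bound
\begin{equation}\label{eq:exp}
  \int e^{G-\int G\dd\mu}\dd\mu\leq e^{C\norm{L}^2},
\end{equation}
and a \emph{polynomial concentration inequality with moment $Q$} is a
bound
\begin{equation}\label{eq:poly}
  \int \Bigl|G-\int G\dd\mu\Bigr|^Q\dd\mu\leq C\norm{L}^Q,
\end{equation}
where $C$ depends neither on $n$ nor on $K$. The latter implies the
\emph{weak} inequality $\mu\{|G-\int G\dd\mu|>t\}\leq
Ct^{-Q}\norm{L}^Q$.

Collet, Mart\'inez and Schmitt \cite{CMS} obtained \eqref{eq:exp} for
expanding maps of the interval. For Young towers, the optimal results
are due to Chazottes and Gou\"ezel \cite{CG}. They prove
\eqref{eq:exp} when the return time has exponential tails, and
\eqref{eq:poly} with $Q=2q-2$ when it has a moment of order $q\geq2$,
whether or not the tower is invertible. For non-invertible towers with
a weak moment of order $q>2$, they prove the weak inequality with
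$Q=2q-2$. They use the spectral gap of the transfer operator for
exponential tails, and operator renewal theory for polynomial tails.
The invertible polynomial case takes a further argument and a long
appendix.

Gou\"ezel and Melbourne \cite[Theorem 1.9]{GM}, again with operator
renewal theory, showed that a weak moment of order $q>2$ is enough for
\eqref{eq:poly} with $Q=2q-2$. Korepanov and Lepp\"anen \cite{KL}
reached the same bound by constructing a coupling with sharp
polynomial tails. Both proofs are written for non-invertible maps,
the extension to invertible ones being asserted in \cite{GM} without
details. These two papers also treat heavier tails, and \cite{KL}
treats nonstationary systems; we consider neither. For geometrically
ergodic Markov chains and functions with bounded differences, proofs
of \eqref{eq:exp} are given in \cite{DG,HLMV} and, on countable state
spaces, in \cite{CGT}.

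\medskip

We give one short proof of all the above inequalities of \cite{CG}
(Theorems~\ref{thm:exp} and~\ref{thm:poly}). It yields \eqref{eq:poly}
under a weak moment of order $q>2$, for invertible towers as well.

The earlier proofs for towers start from a rate of mixing adapted to
the tails, and carry it through the estimates. The point of this note
is that this step can be dropped. Let
\begin{equation}\label{eq:M}
  M_t=\sup_{h\geq1}\frac{L_t+\dotsb+L_{t+h-1}}{h}.
\end{equation}
Changing $\tau$ consecutive variables, starting from $x_t$, changes
$K$ by at most $\min(\tau M_t,\sqrt\tau\,\norm{L})$ if $d\leq1$. This
bound is concave in $\tau$. So, when $\tau$ is a coupling time, only
its \emph{mean} matters, whichever moment of $G$ one is after. Now, an
excursion of length $h$ in the tower does little more than delay the
rest of the orbit by $h$. Kac's lemma for $T\times T$ shows that a
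delay of one unit can be absorbed in finite mean time, and a delay $h$
then costs $O(h)$ by the triangle inequality. The precise form of the
tails matters only at the end, in an integral in one variable.

Several ingredients are borrowed. Martingale differences are bounded
by means of couplings in \cite{CCKR,CR}. Our transport cost is a
monotone variant of the generalized coupling time of \cite{CR}, where
its mean controls the variance, while higher moments require a moment
of order $1+\epsilon$. The closest proof to ours is that of \cite{KL},
which also combines a forward martingale, a coupling and Burkholder's
inequality. The maximal function \eqref{eq:M} is used together with
the Cauchy-Schwarz inequality in \cite[Section~6]{CG}, see also
\cite{GM}. Matching a fixed proportion of mass at simultaneous returns
is Young's method \cite{Y99}, and Lemma~\ref{lem:regular} follows
\cite{KKM}. For Markov chains, the use of the positive recurrence of
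the product chain to get an integrable coupling time goes back to
Pitman \cite{Pit}.

\medskip

\textbf{Plan of the article:} Section~\ref{sec:towers} puts all towers
in a common symbolic form. Section~\ref{sec:coupling} contains the
coupling estimate, and Section~\ref{sec:martingale} the resulting
bound on martingale differences. The theorems are stated and proved in
Sections~\ref{sec:exp} and~\ref{sec:poly}, and
Section~\ref{sec:applications} passes to systems modeled by towers.
Apart from elementary probability, the proofs quote three classical
results, each stated where it is used: the gluing lemma for couplings,
the Hardy-Littlewood maximal inequality and Burkholder's inequality.

Constants denoted by $C$ depend only on the tower and on the
assumption made on its tails. Their value is not fixed.

\section{Young towers}\label{sec:towers}

We use the definitions of \cite{CG}. Let $\boA$ be a finite or
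countable alphabet, and let $\phi:\boA\to\{1,2,\dotsc\}$ satisfy
$\gcd\phi(\boA)=1$. A Young tower with return time $\phi$ is a space
$\Delta$, partitioned into sets $\Delta_{\alpha,\ell}$
($\alpha\in\boA$, $0\leq\ell<\phi(\alpha)$), with a map $T$ and an
invariant probability measure $\mu$, subject to the following
conditions.
\begin{enumerate}
\item $T$ is a bijection from $\Delta_{\alpha,\ell}$ to
  $\Delta_{\alpha,\ell+1}$ if $\ell+1<\phi(\alpha)$, and to the basis
  $\Delta_0=\bigcup_{\alpha'}\Delta_{\alpha',0}$ otherwise.
\item The distance is $\beta^{s(x,y)}$, with $0<\beta<1$. Here
  $s(x,y)$ counts, until the two orbits fall into different partition
  elements, either all iterates (\emph{uniform} towers, \cite{Y98}) or
  only the returns to the basis (\emph{non-uniform} towers,
  \cite{Y99}).
\item The inverse jacobian $g$ of $T$ satisfies $|g(x)/g(y)-1|\leq
  C_0\beta^{s(Tx,Ty)}$ on each partition element.
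\end{enumerate}
An \emph{invertible} tower is the natural extension of such a system,
with the distance $\beta^{\min(s,s_-)}$, where $s_-$ is the analogue
of $s$ in backward time. From now on, a Young tower may be of any of
these four kinds.

\subsection{Notations}

Let $Y=\boA^{\Z}$, with its shift $S$. We call $(a_k)_{k<0}$ the past
and $(a_k)_{k\geq0}$ the future of $a\in Y$. Let
\[
  X=\{(a,\ell) : a\in Y,\ 0\leq\ell<\phi(a_0)\},\qquad
  T(a,\ell)=\begin{cases}(a,\ell+1)&\text{if }\ell+1<\phi(a_0),\\
  (Sa,0)&\text{otherwise,}\end{cases}
\]
and identify $Y$ with $Y\times\{0\}$. The distance $d$ between
$(a,\ell)$ and $(b,\ell')$ is $\beta^{\inf\{|k|\,:\,a_k\neq b_k\}}$ if
$\ell=\ell'$, and $1$ otherwise. The same formula defines a distance
on the space $\boA^{\N}$ of futures.

It suffices to work on $(X,d)$. Indeed, recording the successive
columns visited by an orbit identifies the natural extension of a
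tower with a dense subset of $X$; we still write $\mu$ for the
resulting invariant measure on $X$. If $d(x,y)=\beta^N$ with $N\geq1$,
the orbits of $x$ and $y$ stay together for at least $N-1$ returns in
both directions of time. Hence each of the four distances above is at
most $d/\beta$. A separately Lipschitz function on the tower therefore
lifts, and extends by continuity, to a separately Lipschitz function
on $X$ with constants at most $L_j/\beta$.

For a word $w=w_0\dotsm w_{k-1}$, let
$\phi(w)=\phi(w_0)+\dotsb+\phi(w_{k-1})$, and let $[w]$ be the
cylinder $\{a_0\dotsm a_{k-1}=w\}$, in $Y$ or in $\boA^{\N}$. A point
$a\in Y$ visits $Y$ at the times
\[
  t_k=\phi(a_0)+\dotsb+\phi(a_{k-1}),\qquad k\geq0.
\]
Let $m$ be the law of the future under $\mu(\cdot\mid Y)$. It is
shift-invariant, as $S$ is the first return map to $Y$. By
condition~(3), the shift sends the restriction of $m$ to $[\alpha]$ to
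a measure $g_\alpha m$ with
\begin{equation}\label{eq:distortion}
  \Lip(\log g_\alpha)\leq C_0.
\end{equation}
We also write $\phi$ for the function $\phi(a_0)$. We assume
throughout that $\int\phi^2\dd m<\infty$, which holds under the
hypotheses of both theorems.

\subsection{Regular measures}

Put $R=(C_0+1)/(1-\beta)$ and $\xi=e^{-R}/R$. A probability measure on
$Y$ is \emph{regular} if it has the form $\delta_p\otimes\rho m$: the
past is a fixed sequence $p$, and the future has a density $\rho$ with
$\Lip(\log\rho)\leq R$. Such a density satisfies $e^{-R}\leq\rho\leq
e^R$. (This is a symbolic version of the standard pairs of \cite{CD}.)
We choose a past $p_*$ once and for all, and set
\[
  \Proba=\delta_{p_*}\otimes m.
\]
For a regular measure $\nu$ and a word $w$, let
$\nu_w=T^{\phi(w)}_*\bigl(\nu(\cdot\mid[w])\bigr)$.

\begin{lem}\label{lem:regular}
If $\nu$ is regular and $w$ is nonempty, then $\nu_w$ is regular.
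Moreover, $\nu_w=\xi\,\delta_p\otimes m+(1-\xi)\tilde\nu$ for some
past $p$ and some regular measure $\tilde\nu$.
\end{lem}
\begin{proof}
The past is deterministic under $\nu_w$. If $\rho$ is the density of
$\nu$ and $\alpha$ is a letter, the density of $\nu_\alpha$ is
proportional to $g_\alpha(x)\rho(\alpha x)$. By \eqref{eq:distortion},
its logarithm has Lipschitz constant at most $C_0+\beta R=R-1$. By
induction, the density $\rho_w$ of $\nu_w$ satisfies
$\Lip(\log\rho_w)\leq R-1$. On $[-R,\infty)$, the derivative of
$u\mapsto\log(e^u-\xi)$ lies between $1$ and $R/(R-1)$. Thus
$\Lip(\log(\rho_w-\xi))\leq R$, and we give $\tilde\nu$ the density
$(\rho_w-\xi)/(1-\xi)$.
\end{proof}

\section{A coupling estimate}\label{sec:coupling}

Let $d_j(x,y)=\sup_{i\geq j}d(T^ix,T^iy)$, so that $1\geq d_0\geq
d_1\geq\dotsb$. For probability measures $\nu,\nu'$ on $X$ and
$n\geq1$, define
\[
  W_n(\nu,\nu')=\inf_\pi\int\sum_{j=0}^{n-1}d_j(x,y)\dd\pi(x,y),
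\]
where $\pi$ ranges over the couplings of $\nu$ and $\nu'$. We write
$W$ for $W_n$. Clearly $W\leq n$, and we look for bounds that do not
depend on $n$.

\begin{prop}\label{prop:coupling}
For all regular measures $\nu,\nu'$ and all $h\geq0$,
\[
  W(\nu',T^h_*\nu)\leq C(1+h).
\]
\end{prop}

Let us first list four simple properties of $W$. The gluing lemma
\cite[Chapter~1]{Vil} says that, on a Polish space, a coupling of
$(\nu,\nu')$ and a coupling of $(\nu',\nu'')$ are marginals of a
single law of triples. Hence $W$ satisfies the \emph{triangle
inequality}. Mixing couplings shows that $W$ is \emph{convex}: $W(\sum
c_i\nu_i,\sum c_i\nu'_i)\leq\sum c_iW(\nu_i,\nu'_i)$ for every
probability vector $(c_i)$. Next,
\begin{equation}\label{eq:shift}
  W(T^h_*\nu,T^h_*\nu')\leq W(\nu,\nu')\leq h+W(T^h_*\nu,T^h_*\nu'),
\end{equation}
because the invertible map $T^h\times T^h$ puts the two sets of
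couplings in bijection, and $\sum_{j<n}d_{j+h}\leq\sum_{j<n}d_j\leq
h+\sum_{j<n}d_{j+h}$. Finally, if $\nu$ is regular and $\nu'$ is any
probability measure on $Y$,
\begin{equation}\label{eq:future}
  W(\nu,\nu')\leq C\quad\text{if the future has the same law under
  $\nu$ and $\nu'$.}
\end{equation}
To see this, draw a point according to $\nu'$, and replace its past by
that of $\nu$. The two points satisfy $d_j\leq\beta^k$ for $t_k\leq
j<t_{k+1}$. This coupling costs at most
$\sum_k\beta^k\int\phi(a_k)\dd\nu\leq e^R(1-\beta)^{-1}\int\phi\dd m$.

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
\emph{The case $h=0$.} Let $\sigma$ be the first return time of
$T\times T$ to $Y\times Y$. For $j\geq0$, the images under $(T\times
T)^j$ of the sets $\{\sigma>j\}\subset Y\times Y$ are pairwise
disjoint. This gives Kac's inequality $\int_{Y\times
Y}\sigma\dd(\mu\otimes\mu)\leq1$. As $\sigma$ depends only on the two
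futures, regular measures $\nu,\nu'$ satisfy
\[
  \int\sigma\dd(\nu\otimes\nu')\leq e^{2R}\mu(Y)^{-2}.
\]
Sort pairs of points according to the words $u,v$ that they read
before time $\sigma$. This partitions $\{\sigma<\infty\}$ into
rectangles $[u]\times[v]$, with $u,v$ nonempty, on which
$\sigma=\phi(u)=\phi(v)$. Let $\lambda$ be either $\nu$, or
$\nu(\cdot\mid[\alpha])$ for some letter $\alpha$. Splitting
$\lambda\otimes\nu'$ along these rectangles and taking marginals, we
get
\[
  \lambda=\sum_{(u,v)}\lambda[u]\,\nu'[v]\;\nu(\cdot\mid[u]),\qquad
  \nu'=\sum_{(u,v)}\lambda[u]\,\nu'[v]\;\nu'(\cdot\mid[v]).
\]
By convexity and \eqref{eq:shift},
\begin{equation}\label{eq:step}
  W(\lambda,\nu')\leq\int\sigma\dd(\lambda\otimes\nu')
  +\sup_{u,v}W(\nu_u,\nu'_v).
\end{equation}

Let $\Lambda\leq n$ be the supremum of $W$ over pairs of regular
measures. Lemma~\ref{lem:regular}, convexity and \eqref{eq:future}
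give $W(\nu_u,\nu'_v)\leq\xi C+(1-\xi)\Lambda$. So \eqref{eq:step}
with $\lambda=\nu$ yields $\Lambda\leq C+(1-\xi)\Lambda$, that is,
$\Lambda\leq C/\xi$.

\emph{The general case.} Let $\mathcal{H}$ be the set of integers
$h\geq0$ such that $\sup_nW_n(\Proba,T^h_*\Proba)<\infty$. It contains
$h=\phi(\alpha)$ for every letter $\alpha$, since \eqref{eq:shift} and
\eqref{eq:step} give
\[
  W(\Proba,T^h_*\Proba)
  \leq W(\Proba,\Proba_\alpha)+W(\Proba_\alpha,T^h_*\Proba)
  \leq\Lambda+W(\Proba(\cdot\mid[\alpha]),\Proba)
  \leq2\Lambda+C/m[\alpha].
\]
If it contains $h$ and $h'\leq h$, then it contains $h-h'$, since
\[
  W(\Proba,T^{h-h'}_*\Proba)
  \leq W(\Proba,T^h_*\Proba)+W(T^h_*\Proba,T^{h-h'}_*\Proba)
  \leq W(\Proba,T^h_*\Proba)+W(T^{h'}_*\Proba,\Proba).
\]
As $\gcd\phi(\boA)=1$, Euclid's algorithm shows that
$1\in\mathcal{H}$. The triangle inequality and \eqref{eq:shift} now
give $W(\nu',T^h_*\nu)\leq2\Lambda+h\,W(\Proba,T_*\Proba)\leq C(1+h)$.
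\end{proof}

\begin{cor}\label{cor:coupling}
For every regular measure $\nu$ and every letter $\alpha$, we have
$W(\nu(\cdot\mid[\alpha]),\nu)\leq C\phi(\alpha)$. Moreover,
$W(\mu,\Proba)\leq C$.
\end{cor}
\begin{proof}
By \eqref{eq:shift}, the first quantity is at most
$\phi(\alpha)+W(\nu_\alpha,T^{\phi(\alpha)}_*\nu)\leq C\phi(\alpha)$.
For the second one, let $\mu'$ be $\mu$ conditioned on a level
$[\alpha]\times\{\ell\}$, and let $h=\phi(\alpha)-\ell$. The measure
$T^h_*\mu'$ lives on $Y$, and gives the future the same law as
$\Proba_\alpha$. By \eqref{eq:shift}, \eqref{eq:future} and the
proposition,
\[
  W(\mu',\Proba)\leq h+W(T^h_*\mu',\Proba_\alpha)
  +W(\Proba_\alpha,T^h_*\Proba)\leq C\phi(\alpha).
\]
There are $\phi(\alpha)$ levels above $[\alpha]$, each of measure
$\mu(Y)m[\alpha]$. Convexity gives $W(\mu,\Proba)\leq C\int\phi^2\dd
m$.
\end{proof}

\section{Bounding the martingale differences}\label{sec:martingale}

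Fix a separately Lipschitz function $K$ on $X^n$, with $G$, $L_j$ and
$M_t$ as in the introduction. We write $\E$ for the expectation under
$\Proba$.

\begin{lem}\label{lem:start}
If \eqref{eq:exp} or \eqref{eq:poly} holds with $\Proba$ in place of
$\mu$, for all $n$ and $K$, then it holds for $\mu$.
\end{lem}
\begin{proof}
The function $G\circ T^N$ comes from a function of $N+n$ variables
with the same value of $\norm{L}$. As $G$ is bounded, it is enough to
show that the law of $G\circ T^N$ under $\Proba$ tends to the law of
$G$ under $\mu$. We have $|G(T^Nx)-G(T^Ny)|\leq d_N(x,y)\sum L_j$, and
$d_N\leq N^{-1}\sum_{j<N}d_j$. Since $\mu$ is invariant, every
$1$-Lipschitz function $f:\R\to\R$ satisfies
\[
  \Bigl|\E f(G\circ T^N)-\int f(G)\dd\mu\Bigr|
  \leq\frac{W_N(\mu,\Proba)}{N}\sum L_j.
\]
This tends to $0$ by Corollary~\ref{cor:coupling}.
\end{proof}

From now on we work under $\Proba$. Let $\E_k$ be the conditional
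expectation given $a_0,\dotsc,a_{k-1}$, and let $D_k=\E_{k+1}G-\E_kG$.
Since the past is fixed, $G-\E G=\sum_{k\geq0}D_k$ almost surely, with
uniformly bounded partial sums. Put
\[
  Z_k=\min\bigl(\phi(a_k)M_{t_k},\ \phi(a_k)^{1/2}\norm{L}\bigr),
  \qquad \theta_i=(1-\beta)\beta^i,
\]
so that $\sum_{i\geq0}\theta_i=1$. Both theorems will follow from the
next bound.

\begin{lem}\label{lem:main}
There is a constant $A$, depending only on the tower, such that for
all $k$
\[
  |D_k|\leq A\sum_{i=0}^k\theta_{k-i}Z_i.
\]
\end{lem}
\begin{proof}
We first claim that any two probability measures on $X$ satisfy
\begin{equation}\label{eq:dual}
  \Bigl|\int G\dd\nu-\int G\dd\nu'\Bigr|
  \leq\min\bigl(W(\nu,\nu')M_0,\ W(\nu,\nu')^{1/2}\norm{L}\bigr).
\end{equation}
Given a coupling $\pi$, let $e_j=\int d_j\dd\pi$ for $j<n$, and
$e_n=0$. The left side of \eqref{eq:dual} is at most $\sum L_je_j$.
Since $e_j\leq1$, the Cauchy-Schwarz inequality bounds this by
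$\norm{L}(\sum e_j)^{1/2}$. Since $e_j$ is nonincreasing, we also have
\[
  \sum_jL_je_j=\sum_{h=1}^n(e_{h-1}-e_h)\sum_{j<h}L_j
  \leq M_0\sum_{h=1}^nh(e_{h-1}-e_h)=M_0\sum_je_j.
\]
Taking the infimum over $\pi$ proves the claim.

Now fix the word $w=a_0\dotsm a_{k-1}$ and the letter $\alpha=a_k$.
Let $t=t_k$ and $\nu=\Proba_w$. Choose a point $z\in[w]$ with past
$p_*$, and freeze the first $t$ variables of $K$ along its orbit:
\[
  H(y)=K(z,\dotsc,T^{t-1}z,y,Ty,\dotsc),
\]
where only the first $n$ arguments are read. If $x\in[w]$ has past
$p_*$, then $d(T^jx,T^jz)\leq\beta^{k-i}$ for $t_i\leq j<t_{i+1}$ and
$i<k$. Moreover, $\sum_{t_i\leq j<t_{i+1}}L_j\leq Z_i$, by
\eqref{eq:M} and the Cauchy-Schwarz inequality. Hence
\[
  |G(x)-H(T^tx)|\leq\sum_{i<k}\beta^{k-i}Z_i,
\]
and the right side depends only on $w$. The law of $T^tx$ is $\nu$
given $[w]$, and it is $\nu(\cdot\mid[\alpha])$ given $[w\alpha]$.
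Therefore
\[
  |D_k|\leq2\sum_{i<k}\beta^{k-i}Z_i
  +\Bigl|\int H\dd\nu(\cdot\mid[\alpha])-\int H\dd\nu\Bigr|.
\]
The function $H$ has the same form as $G$, with constants at most
$L_{t+j}$. So \eqref{eq:dual} applies to it, with $M_t$ in place of
$M_0$. As $\nu$ is regular, Corollary~\ref{cor:coupling} bounds the
last term by $CZ_k$.
\end{proof}

We will use two facts about the variables $Z_k$. First, $t_k$ is
determined by $w=a_0\dotsm a_{k-1}$, and the regularity of $\Proba_w$
gives
\begin{equation}\label{eq:law}
  \Proba(a_k=\alpha\mid a_0,\dotsc,a_{k-1})\leq e^Rm[\alpha].
\end{equation}
Second, the Hardy-Littlewood maximal inequality \cite{HL} states that
$\sum_tM_t^2\leq C\sum_jL_j^2$ for any nonnegative sequence $(L_j)$,
with a universal constant. The times $t_k$ are distinct, so on every
orbit
\begin{equation}\label{eq:HL}
  \sum_kM_{t_k}^2\leq C\norm{L}^2.
\end{equation}

\section{Young towers with exponential tails}\label{sec:exp}

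The following statement contains Theorems~3.1 and~3.4 of \cite{CG},
and the non-uniform version mentioned there in Remark~4.2.

\begin{thm}\label{thm:exp}
Consider a Young tower, uniform or not, invertible or not, such that
$\int e^{\gamma\phi}\dd m<\infty$ for some $\gamma>0$. There is a
constant $C$ such that \eqref{eq:exp} holds for all $n$ and all
separately Lipschitz functions $K$ of $n$ variables.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:start}, we may work under $\Proba$. Let
$\epsilon=\gamma/(4A)$. As in \cite{CG}, we may assume that
$L_j\leq\epsilon$ for all $j$: freezing the variables for which this
fails changes $K$ by at most
$\sum_{L_j>\epsilon}L_j\leq\norm{L}^2/\epsilon$, which only affects
the constant in \eqref{eq:exp}. Then $M_t\leq\epsilon$ for all $t$.

Let $U_k=\cosh(4AZ_k)\geq1$. Since
$4AZ_k\leq(M_{t_k}/\epsilon)\gamma\phi(a_k)$, the power series of
$\cosh$ gives $U_k\leq1+(M_{t_k}/\epsilon)^2e^{\gamma\phi(a_k)}$. Thus
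$\E_kU_k\leq1+CM_{t_k}^2$, by \eqref{eq:law}. Fix $N$, and let $k$
range over $[0,N)$ in all sums and products below. Using
\eqref{eq:HL}, and then the fact that $\prod(U_k/\E_kU_k)$ has mean
$1$, we obtain
\begin{equation}\label{eq:U}
  \prod\E_kU_k\leq e^{C\norm{L}^2},\qquad
  \E\prod U_k\leq e^{C\norm{L}^2}.
\end{equation}

For real $x$, we have $e^x=2\cosh x-e^{-x}\leq2\cosh x-1+x\leq
\cosh(2x)+x$. The function $\log\cosh$ is convex and vanishes at $0$,
so Lemma~\ref{lem:main} gives $\cosh(4D_k)\leq\prod_{i\leq
k}U_i^{\theta_{k-i}}$. As $\E_kD_k=0$, it follows that
\[
  \E_ke^{2D_k}\leq\E_k\cosh(4D_k)
  \leq(\E_kU_k)\prod_{i<k}U_i^{\theta_{k-i}}.
\]
Multiplying over $k$, we get $\prod\E_ke^{2D_k}\leq
e^{C\norm{L}^2}\prod U_k$. We conclude with the Cauchy-Schwarz
inequality, used as in \cite{dlP}:
\[
  \bigl(\E e^{\sum D_k}\bigr)^2
  \leq\E\Bigl(\prod\frac{e^{2D_k}}{\E_ke^{2D_k}}\Bigr)\cdot
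  \E\Bigl(\prod\E_ke^{2D_k}\Bigr).
\]
The first factor equals $1$, and the second is at most
$e^{C\norm{L}^2}$ by \eqref{eq:U}. It remains to let $N$ tend to
infinity.
\end{proof}

\section{Young towers with polynomial tails}\label{sec:poly}

\begin{thm}\label{thm:poly}
Consider a Young tower, uniform or not, invertible or not. Assume
either that $q=2$ and $\int\phi^2\dd m<\infty$, or that $q>2$ and
$m\{\phi>s\}\leq Cs^{-q}$ for all $s>0$. There is a constant $C$ such
that \eqref{eq:poly} holds with $Q=2q-2$, for all $n$ and all
separately Lipschitz functions $K$ of $n$ variables.
\end{thm}

By Markov's inequality, the hypothesis holds whenever $\int\phi^q\dd
m<\infty$ with $q\geq2$, and the conclusion implies the weak
inequality. So this statement contains Theorems~4.1, 5.1 and~6.1 of
\cite{CG}. It also covers invertible towers with weak moments, a case
left open in \cite[Remark~6.4]{CG}. For the optimality of the exponent
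$2q-2$, see \cite{MN} and \cite[Proposition~1.2]{GM}.

\begin{proof}
We work under $\Proba$ again, and normalize $K$ so that $\norm{L}=1$.
We claim that
\begin{equation}\label{eq:moments}
  \E_kZ_k^2\leq CM_{t_k}^2,\qquad \E_kZ_k^{2q-2}\leq CM_{t_k}^2.
\end{equation}
Write $M=M_{t_k}$, which we may assume positive. The first bound
follows from $Z_k\leq\phi(a_k)M$ and \eqref{eq:law}. If $q=2$, the
second bound is the same. If $q>2$, note that $Z_k>s$ requires both
$\phi(a_k)>s/M$ and $\phi(a_k)>s^2$. By \eqref{eq:law},
\[
  \E_kZ_k^{2q-2}\leq C\int_0^{1/M}s^{2q-3}(M/s)^q\dd s
  +C\int_{1/M}^\infty s^{2q-3}s^{-2q}\dd s
  =C\Bigl(\frac{M^2}{q-2}+\frac{M^2}{2}\Bigr).
\]
This proves \eqref{eq:moments}.

Let $r=q-1$, $V_k=\sum_{i<k}Z_i^2$ and $V=\sum_iZ_i^2$. We have
$Z_i=0$ for $i\geq n$, so $\E V^r$ is finite by \eqref{eq:moments}.
Burkholder's inequality \cite[Theorem~3.2]{Bur} states that $\E|\sum
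D_k|^Q\leq C_Q\E(\sum D_k^2)^{Q/2}$ for martingale differences and
$1<Q<\infty$. By Lemma~\ref{lem:main} and convexity, $\sum D_k^2\leq
A^2V$. Hence
\[
  \E|G-\E G|^{2q-2}\leq C\,\E V^r.
\]
We bound $\E V^r$ by the classical argument for Rosenthal's
inequality. One has $V_{k+1}^r-V_k^r\leq
C(Z_k^{2r}+Z_k^2V_k^{r-1})$, and $V_k$ is determined by
$a_0,\dotsc,a_{k-1}$. Summing over $k$, and using \eqref{eq:moments}
and then \eqref{eq:HL}, we find
\[
  \E V^r\leq C\,\E\sum_kM_{t_k}^2(1+V_k^{r-1})
  \leq C+C\,\E V^{r-1}\leq C+C(\E V^r)^{1-1/r}.
\]
Therefore $\E V^r\leq C$.
\end{proof}

\section{Applications}\label{sec:applications}

Suppose that a dynamical system is modeled by a Young tower, in the
sense that it is the image of the tower under a Lipschitz,
measure-preserving semiconjugacy. Composing each variable of an
observable with this map multiplies $\norm{L}$ by at most a constant.
So the system inherits Theorem~\ref{thm:exp} or
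Theorem~\ref{thm:poly}, according to the tails of the tower. This
gives Theorems~7.1 and~7.2 of \cite{CG}. Section~7 of that paper lists
examples, among them H\'enon maps, billiards and intermittent maps. It
also derives deviation bounds for specific observables, such as
empirical covariances and empirical measures.

\begin{thebibliography}{HLMV20}

\bibitem[Bur73]{Bur} D.~L. Burkholder, \emph{Distribution function
inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[CCKR07]{CCKR} J.-R. Chazottes, P.~Collet, C.~K\"ulske and
F.~Redig, \emph{Concentration inequalities for random fields via
coupling}, Probab. Theory Related Fields \textbf{137} (2007),
201--225.

\bibitem[CD09]{CD} N.~Chernov and D.~Dolgopyat, \emph{Brownian
Brownian motion~I}, Mem. Amer. Math. Soc. \textbf{198} (2009),
no.~927.

\bibitem[CG12]{CG} J.-R. Chazottes and S.~Gou\"ezel, \emph{Optimal
concentration inequalities for dynamical systems}, Comm. Math. Phys.
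\textbf{316} (2012), 843--889, arXiv:1111.0849.

\bibitem[CGT26]{CGT} J.-R. Chazottes, S.~Gallo and D.~Y. Takahashi,
\emph{Finitary coding and Gaussian concentration for random fields},
preprint (2026), arXiv:2602.14618.

\bibitem[CMS02]{CMS} P.~Collet, S.~Mart\'inez and B.~Schmitt,
\emph{Exponential inequalities for dynamical measures of expanding
maps of the interval}, Probab. Theory Related Fields \textbf{123}
(2002), 301--322.

\bibitem[CR09]{CR} J.-R. Chazottes and F.~Redig, \emph{Concentration
inequalities for Markov processes via coupling}, Electron. J. Probab.
\textbf{14} (2009), 1162--1180.

\bibitem[DG15]{DG} J.~Dedecker and S.~Gou\"ezel, \emph{Subgaussian
concentration inequalities for geometrically ergodic Markov chains},
Electron. Commun. Probab. \textbf{20} (2015), arXiv:1412.1794.

\bibitem[dlP94]{dlP} V.~H. de~la Pe\~na, \emph{A bound on the moment
generating function of a sum of dependent variables with an
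application to simple random sampling without replacement}, Ann. Inst.
H. Poincar\'e Probab. Statist. \textbf{30} (1994), 197--211.

\bibitem[GM14]{GM} S.~Gou\"ezel and I.~Melbourne, \emph{Moment bounds
and concentration inequalities for slowly mixing dynamical systems},
Electron. J. Probab. \textbf{19} (2014), no.~93.

\bibitem[HL30]{HL} G.~H. Hardy and J.~E. Littlewood, \emph{A maximal
theorem with function-theoretic applications}, Acta Math. \textbf{54}
(1930), 81--116.

\bibitem[HLMV20]{HLMV} A.~Havet, M.~Lerasle, E.~Moulines and
E.~Vernet, \emph{A quantitative McDiarmid's inequality for
geometrically ergodic Markov chains}, Electron. Commun. Probab.
\textbf{25} (2020), arXiv:1907.02809.

\bibitem[KKM19]{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne,
\emph{Explicit coupling argument for non-uniformly hyperbolic
transformations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149}
(2019), 101--130.

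\bibitem[KL21]{KL} A.~Korepanov and J.~Lepp\"anen, \emph{Loss of
memory and moment bounds for nonstationary intermittent dynamical
systems}, Comm. Math. Phys. \textbf{385} (2021), 905--935.

\bibitem[MN08]{MN} I.~Melbourne and M.~Nicol, \emph{Large deviations
for nonuniformly hyperbolic systems}, Trans. Amer. Math. Soc.
\textbf{360} (2008), 6661--6676.

\bibitem[Pit74]{Pit} J.~W. Pitman, \emph{Uniform rates of convergence
for Markov chain transition probabilities}, Z. Wahrsch. Verw. Gebiete
\textbf{29} (1974), 193--227.

\bibitem[Vil09]{Vil} C.~Villani, \emph{Optimal transport: old and
new}, Springer, Berlin, 2009.

\bibitem[You98]{Y98} L.-S. Young, \emph{Statistical properties of
dynamical systems with some hyperbolicity}, Ann. of Math. (2)
\textbf{147} (1998), 585--650.

\bibitem[You99]{Y99} L.-S. Young, \emph{Recurrence times and rates of
mixing}, Israel J. Math. \textbf{110} (1999), 153--188.

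\end{thebibliography}
\end{document}
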